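\documentclass[letterpaper,10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}\newtheorem{example}{Example}

\newcommand{\BR}{\mathbb{R}}
\newcommand{\BE}{\mathbb{E}}
\newcommand{\pp}{\mathrm{pmmse}}
\newcommand{\mm}{\mathrm{mmse}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{Measuring Information from Moments at the Optimal Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Alghamdi and Calmon approximate the differential entropy $h(X)$ by a function $h_n(X)$ of the first $2n$ moments, built from the polynomial minimum mean-square error (PMMSE). They prove that $h_n(X)\to h(X)$ when $X$ has a moment-generating function. We determine the rate of this convergence. In any dimension, the error is at most a constant times a modulus of smoothness of $X$ at scale $1/K_n,$ where $K_n$ is the $n$-th partial sum of Carleman's series. For every prescribed growth of the moments and every order of smoothness, no function of the same moments has a smaller worst-case error, up to a constant factor. For scalar $X,$ the formula holds if and only if every Gaussian perturbation of $X$ is moment determinate; determinacy of $X$ itself is not enough. Finally, we find the exact exponent with which the PMMSE approaches the MMSE for every bounded input, and the worst-case order for sub-Gaussian inputs.
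\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

By the I-MMSE relation~\cite{GSV}, a square-integrable continuous random vector $X$ in $\BR^m$ has differential entropy
\begin{equation}\label{immse}
h(X)=\frac12\int_0^\infty\Big(\mm(X,t)-\frac{m}{2\pi e+t}\Big)\,dt .
\end{equation}
Here $\mm(X,t)$ is the least mean-square error in estimating $X$ from $\sqrt t X+N,$ with $N$ an independent standard normal vector. Allowing only polynomial estimators of degree at most $n$ gives a larger error $\pp_n(X,t).$ Alghamdi and Calmon~\cite{AC} introduced
\begin{equation}\label{hn}
h_n(X):=\frac12\int_0^\infty\Big(\pp_n(X,t)-\frac{m}{2\pi e+t}\Big)\,dt,
\end{equation}
which depends only on the moments of $X$ of degree at most $2n.$ Their main result is that $h_n(X)$ decreases to $h(X)$ if $X$ has a moment-generating function (MGF), and their formulas for mutual information follow from it. The proof is by monotone convergence and gives no rate. We ask how fast the convergence is, whether another function of the moments could do better, and exactly when convergence holds.

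\subsection{Overview of Main Results}

The rate depends on the tails of $X$ and on the smoothness of its density $p.$ We measure the tails by the Carleman sum
\[
K_n(X):=\sum_{k=1}^n \frac{1}{\|X\|_{2k}},\qquad \|X\|_k:=\BE[|X|^k]^{1/k}.
\]
For an integer $r\ge1$ and a nonnegative $C^r$ function $q,$ define the Fisher information of order $r$ by
\[
J_r(q):=\int_{\{q>0\}}\Theta_r(q)\,q,\qquad \Theta_r(q):=\sum_{j=1}^r\Big|\frac{\nabla^jq}{q}\Big|^{2r/j},
\]
so that $J_1$ is the usual Fisher information. We measure smoothness at scale $\delta$ by
\[
\Omega_r(X;\delta):=\inf_q\big\{D(p\|q)+\delta^{2r}J_r(q)\big\},
\]
where $q$ ranges over $C^r$ probability densities and $D$ is relative entropy. Smoothness of order $a\le r$ corresponds to $\Omega_r(X;\delta)=O(\delta^{2a})$ (Example~\ref{ex}).

Our main result (Theorem~\ref{main}) is that every $X$ with finite entropy and $2n$ finite moments satisfies
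\begin{equation}\label{intro}
0\le h_n(X)-h(X)\le C_{m,r}\,\Omega_r\big(X;1/K_n(X)\big).
\end{equation}
The case $r=1$ shows that, up to a constant, $h_n$ overestimates the entropy by no more than adding Gaussian noise of standard deviation $1/K_n(X)$ would. In particular, the MGF assumption can be replaced by Carleman's condition on $X$ (Corollary~\ref{carl}).

The bound~\eqref{intro} is optimal. Fix any bounds on the growth of the moments and any order of smoothness $a>0.$ Over the resulting class, the worst-case error of $h_n$ has the order of $K_n^{-2a},$ and so does that of the best possible function of the first $2n$ moments (Theorem~\ref{minimax}). Some special cases are as follows.
\begin{center}
\begin{tabular}{lll}
Tails & Bound on $\|X\|_{2k}$ & Optimal error\\\hline
bounded & $O(1)$ & $n^{-2a}$\\
sub-Gaussian & $O(\sqrt k)$ & $n^{-a}$\\
$e^{-|x|^\alpha},$ $\alpha>1$ & $O(k^{1/\alpha})$ & $n^{-2a(1-1/\alpha)}$\\
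subexponential & $O(k)$ & $(\log n)^{-2a}$
\end{tabular}
\end{center}

For scalar $X$ we also find the exact range of validity of the formula: $h_n(X)\to h(X)$ if and only if $X+\sqrt sN$ is moment determinate for every $s>0$ (Theorem~\ref{iff}). This can fail for a determinate $X$ with a bounded density (Proposition~\ref{counter}).

Finally, we sharpen the Bernstein approximation theorem of~\cite[Section 7]{AC}. For scalar $X$ and $Y=X+N,$ let $e_n(X)$ be the $L^2$ distance from $\BE[X\mid Y]$ to the polynomials in $Y$ of degree at most $n.$ That theorem gives $e_n(X)=O(n^{-k/2})$ for each $k$ when the law of $X$ is bounded, even and unimodal. We show in Theorem~\ref{bern} that every bounded nonconstant $X$ has
\[
e_n(X)=\exp\big(-(\tau+o(1))\sqrt n\big),
\]
where $\tau$ is the distance from the real axis to the complex zeros of the density of $Y.$ For sub-Gaussian inputs, the worst case is $e_n(X)=\exp(-\Theta(n^{1/3})).$

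\subsection{Related Literature}

The closest quantitative result that we know is due to Baliga~\cite[Lemma 10]{Bal}. It bounds the integrated score error appearing in~\eqref{gap} below, and in our notation it gives $h_n(X)-h(X)\le 18m/n^2$ when $\frac12I\preceq-\nabla^2\log p\preceq2I.$ It extends to laws with bounded log-Hessian and uniformly bounded posterior covariances, and matching lower bounds are obtained there by perturbing the Gaussian. In fixed dimension, this rate is the sub-Gaussian case $a=2$ of~\eqref{intro}. Our bound needs no assumption on curvature, posterior covariances or tails, and it covers all orders of smoothness. Unlike~\cite{Bal}, we do not track the dependence on the dimension. For the maximum entropy method on a compact interval, rates for smooth log-densities go back to Barron and Sheu~\cite{BS}.

Koehler and Wu~\cite{KW} derived rates of polynomial approximation from a quantitative Denjoy--Carleman theorem. Lemma~\ref{band} is a result of the same type, and its proof follows the real-variable method of Bang~\cite{Bang} (see also~\cite{NSV}). Fisher informations of higher order appear in the work of Lions and Toscani~\cite{LT}. We also use the classical Jackson--Stechkin construction, Lipschitz truncation of Sobolev functions, and the products of sinc functions familiar from the Denjoy--Carleman theorem.

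Gatmiry, Kelner and Lee~\cite{GKL} showed that polynomials of polylogarithmic degree approximate the score of a Gaussian-smoothed bounded law, and Miyatake~\cite{Miy} discusses an analytic obstruction to exponential decay of such errors. The link between strips of analyticity and the decay of Hermite coefficients is due to Hille~\cite{Hille}. The proof of Theorem~\ref{bern}(i) uses a variant of the regularized Bayes rule of~\cite{JZ}.

Berg~\cite{Berg} showed that convolution need not preserve determinacy, and for this reason~\cite{AC} leaves open whether Carleman's condition on $X$ suffices. That indeterminacy persists along the heat flow is noted in~\cite{CD}.

\subsection{Paper Organization}

Section~\ref{sscore} expresses the error through the score and states four lemmas, which are proved in Appendix~\ref{app}. We prove~\eqref{intro} in Section~\ref{smain} and its optimality in Section~\ref{slower}. Section~\ref{siff} treats the range of validity, and Section~\ref{sbern} the PMMSE at a fixed signal-to-noise ratio.

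\subsection{Notation}

We write $|\cdot|$ for the Euclidean norm of a vector or tensor, and $\calP_n$ for the polynomials of total degree at most $n,$ vector-valued when needed. Let $\varphi_s$ be the $\mathcal N(0,sI)$ density. We set $Y_s:=X+\sqrt sN$ and denote its density by $p_s$ and its score by $\rho_s:=\nabla\log p_s.$ Likewise, $q_s:=q*\varphi_s$ and $w_s:=w*\varphi_s.$ We write $\|F\|_f^2:=\int|F|^2f$ and $H^2(f,g):=\int(\sqrt f-\sqrt g)^2\le D(f\|g).$ A function has \emph{bandwidth} $B$ if its Fourier transform is supported in $\{|\xi|\le B\}.$ The constants $c,C>0$ may change from line to line. Unless stated otherwise, they depend only on $m$ and on the orders $r,R.$

We use the following facts.
\begin{itemize}
\item[(F1)] $J_r$ is convex, translation invariant and homogeneous of degree one. Hence it is subadditive, and $J_r(q*\mu)\le\mu(\BR^m)J_r(q)$ for positive measures $\mu.$ The product and chain rules, with Young's inequality, give $\Theta_r(fg)\le C(\Theta_r(f)+\Theta_r(g))$ and $|\nabla^j\log q|^{2r/j}\le C\Theta_r(q)$ for $1\le j\le r.$
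\item[(F2)] If $q>0$ and $u=q^{1/(2r)},$ then $\int|\nabla u|^{2r}\le J_r(q).$ So, by Minkowski's inequality, every probability measure $\kappa$ satisfies
\[
\int\big|(q*\kappa)^{1/(2r)}-u\big|^{2r}\le\iint|u(x-v)-u(x)|^{2r}\,dx\,d\kappa(v)\le J_r(q)\int|v|^{2r}d\kappa(v).
\]
\item[(F3)] For probability densities $f,g,$
\[
\int_0^\infty\|\nabla\log (f*\varphi_s)-\nabla\log (g*\varphi_s)\|_{f*\varphi_s}^2\,ds\le2D(f\|g).
\]
Under finite second moments this holds with equality, by Verd\'u's formula for mismatched estimation~\cite{Verdu}. The general case follows by conditioning both laws on a large ball and applying Fatou's lemma.
\end{itemize}

\subsection{Assumptions}

Whenever $h_n(X),$ $e_n(X)$ or $K_n(X)$ appears, $n\ge1$ and $0<\|X\|_{2n}<\infty.$ Sections~\ref{sscore}--\ref{slower} hold in every dimension. Sections~\ref{siff} and~\ref{sbern} concern scalar $X$ only, and we do not claim their conclusions for vectors. The optimality of~\eqref{intro} is over classes of laws; an individual law, such as the Gaussian, can converge faster.

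\section{Polynomial Approximation of the Score}\label{sscore}

Define
\[
\calE_n(s):=\min_{P\in\calP_n}\|\rho_s-P\|_{p_s}^2 .
\]
Tweedie's formula $\BE[X\mid Y_s]=Y_s+s\rho_s(Y_s)$ and orthogonality give $\pp_n(X,1/s)-\mm(X,1/s)=s^2\calE_n(s).$ If $h(X)>-\infty,$ subtracting~\eqref{immse} from~\eqref{hn} yields
\begin{equation}\label{gap}
h_n(X)-h(X)=\frac12\int_0^\infty\calE_n(s)\,ds .
\end{equation}
We approximate the score by a band-limited function, and then approximate that function by a polynomial. The first two lemmas carry out these steps. Set $c_0:=1/44.$

\begin{lemma}\label{band}
Let $Y$ be a random vector, and let $G$ be a bounded function of bandwidth $c_0K_n(Y).$ Then
\[
\min_{P\in\calP_n}\|G(Y)-P(Y)\|_2\le C\|G\|_\infty\exp\big(-cK_n(Y)\|Y\|_2\big).
\]
\end{lemma}

\begin{lemma}\label{jackson}
Let $q$ be a positive $C^r$ density with $J_r(q)<\infty,$ and let $B>0.$ There is a function $G$ of bandwidth $B$ such that $\|G\|_\infty\le CB$ and $\|\nabla\log q-G\|_q^2\le CB^{2-2r}J_r(q).$
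\end{lemma}

The third lemma says that Gaussian noise turns closeness to a smooth density into smoothness of every order.

\begin{lemma}\label{smooth}
Let $1\le r\le R$ and $s>0.$ Every $X$ satisfies $s^RJ_R(p_s)\le C.$ If $X$ has density $p$ and $q$ is a positive $C^r$ density, then also
\[
s^RJ_R(p_s)\le C\big(H^2(p,q)+s^rJ_r(q)\big).
\]
\end{lemma}

The last lemma replaces a smooth density by one with a bounded score. We need it to change measure when the noise is small.

\begin{lemma}\label{lip}
Let $q$ be a positive $C^r$ density with $J_r(q)<\infty.$ There is a positive density $w$ such that $\log w$ is $C$-Lipschitz and $D(f\|w)\le C\big(D(f\|q)+J_r(q)\big)$ for every density $f.$
\end{lemma}

\section{Entropy from Moments: The Rate of Convergence}\label{smain}

\begin{theorem}\label{main}
For all integers $m,r\ge1$ there is a constant $C_{m,r}$ with the following property. For every $n\ge1$ and every continuous random vector $X$ in $\BR^m$ with $\|X\|_{2n}<\infty$ and $h(X)>-\infty,$
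\begin{equation}\label{mainr}
0\le h_n(X)-h(X)\le C_{m,r}\,\Omega_r\big(X;1/K_n(X)\big).
\end{equation}
In particular,
\begin{equation}\label{main1}
h_n(X)-h(X)\le 3C_{m,1}\big[h\big(X+N/K_n(X)\big)-h(X)\big].
\end{equation}
\end{theorem}

\begin{example}\label{ex}
If $J_r(p)<\infty,$ then taking $q=p$ gives $h_n(X)-h(X)\le C_{m,r}J_r(p)K_n(X)^{-2r}.$

Next, suppose that $p=q^\circ f,$ where $q^\circ$ is a density with $J_r(q^\circ)<\infty,$ and $f$ is bounded away from $0$ and $\infty$ and lies in the H\"older class $C^a$ for a noninteger $a<r.$ Mollifying $f$ at scale $\delta,$ with a kernel having enough vanishing moments, gives $\tilde f$ with $\|f-\tilde f\|_\infty=O(\delta^a)$ and $\|\nabla^j\tilde f\|_\infty=O(\delta^{-(j-a)_+}).$ Taking $q\propto q^\circ\tilde f$ shows that $\Omega_r(X;\delta)=O(\delta^{2a})$ as $\delta\to0.$
\end{example}

\begin{proof}[Proof of Theorem~\ref{main}]
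By~\eqref{gap}, both sides of~\eqref{mainr} are invariant under dilation of $X.$ So we assume $K_n(X)=1,$ and we set $\Lambda:=\|X\|_2\ge1.$ Fix a $C^r$ density $q$ with
\[
\eta:=D(p\|q)+J_r(q)<\infty .
\]
We may assume $q>0,$ by passing to $(1-\varepsilon)q+\varepsilon\varphi_1$ and letting $\varepsilon\to0.$ It suffices to show that $\int_0^\infty\calE_n\le C\eta.$

\emph{Step 1: a lower bound on $\eta.$} Since $\BE[Y_1\cdot\rho_1(Y_1)]=-m,$ the Cauchy--Schwarz inequality gives $J_1(p_1)\ge m^2/(\Lambda^2+m).$ By Jensen's inequality and Lemma~\ref{smooth},
\begin{equation}\label{eta}
\Lambda^{-2r}\le CJ_1(p_1)^r\le CJ_r(p_1)\le C\eta .
\end{equation}

\emph{Step 2: the available bandwidth.} The norms $\|X\|_{2k}$ are nondecreasing, and their reciprocals for $k\le n$ sum to $1.$ Thus $\|X\|_{2k}\ge\max(k,\Lambda)\ge\sqrt{k\Lambda}$ for $k\le n.$ As $\|N\|_{2k}\le C\sqrt k,$ we get $\|Y_s\|_{2k}\le(1+C\sqrt{s/\Lambda})\|X\|_{2k},$ and hence
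\begin{equation}\label{KY}
K_n(Y_s)\ge c\min\big(1,\sqrt{\Lambda/s}\big).
\end{equation}
Since $\|Y_s\|_2\ge\max(\Lambda,\sqrt s),$ we also have $K_n(Y_s)\|Y_s\|_2\ge c\sqrt\Lambda.$ Put $B(s):=c_1\min(1,\sqrt{\Lambda/s})$ with $c_1$ small. By Lemma~\ref{band}, every $G$ of bandwidth $B(s)$ satisfies
\begin{equation}\label{reduce}
\calE_n(s)\le2\|\rho_s-G\|_{p_s}^2+C\|G\|_\infty^2e^{-c\sqrt\Lambda}.
\end{equation}

\emph{Step 3: $s\ge1.$} Lemma~\ref{jackson}, applied to $p_s$ with any order $R,$ gives
\[
\calE_n(s)\le CB(s)^{2-2R}J_R(p_s)+Ce^{-c\sqrt\Lambda}.
\]
Let $S:=\Lambda^{2r+2}.$ The second term integrates over $[1,S]$ to at most $C\Lambda^{-2r}.$ For the first term, we consider two ranges.
\begin{itemize}
\item On $[1,\Lambda],$ take $R=r+2.$ By Lemma~\ref{smooth}, the term is at most $C\eta s^{-2},$ and its integral is at most $C\eta.$
\item On $[\Lambda,S],$ take $R=2r+2.$ Since $J_R(p_s)\le Cs^{-R},$ the term is at most $C\Lambda^{-2r-1}/s,$ and its integral is at most $C\Lambda^{-2r}.$
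\end{itemize}
For $s\ge S,$ the polynomial $P(y)=-y/s$ gives $\calE_n(s)\le s^{-2}\|\BE[X\mid Y_s]\|_2^2\le\Lambda^2/s^2,$ which integrates to $\Lambda^{-2r}.$ By~\eqref{eta}, we conclude that $\int_1^\infty\calE_n\le C\eta.$

\emph{Step 4: $s\le1.$} Here $B(s)=c_1.$ Take $w$ from Lemma~\ref{lip}, and let $\sigma_s:=\nabla\log w_s.$ Convolution preserves the Lipschitz bound on the logarithm, so $|\sigma_s|\le C.$ Applying (F3) to the pairs $(p,w)$ and $(q,w)$ gives
\begin{equation}\label{two}
\int_0^1\Big(\|\rho_s-\sigma_s\|_{p_s}^2+\|\nabla\log q_s-\sigma_s\|_{q_s}^2\Big)ds\le C\eta .
\end{equation}
Lemma~\ref{jackson} for $q_s$ gives $G$ of bandwidth $c_1$ with $\|G\|_\infty\le C$ and $\|\nabla\log q_s-G\|_{q_s}^2\le CJ_r(q_s)\le C\eta.$ The function $\sigma_s-G$ is bounded by $C,$ and $p_s\le2q_s+2(\sqrt{p_s}-\sqrt{q_s})^2.$ Since $H^2(p_s,q_s)\le D(p\|q)\le\eta,$ it follows that
\[
\|\sigma_s-G\|_{p_s}^2\le2\|\sigma_s-G\|_{q_s}^2+C\eta\le4\|\sigma_s-\nabla\log q_s\|_{q_s}^2+C\eta .
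\]
Together with~\eqref{reduce}, \eqref{two} and~\eqref{eta}, this yields $\int_0^1\calE_n\le C\eta,$ and~\eqref{mainr} is proved.

For~\eqref{main1}, let $s=\delta^2$ and $q=p_{2s}.$ Since $q(x)=\BE[p_s(x+\sqrt sN)],$ Jensen's inequality gives $-\BE[\log q(X)]\le h(Y_s),$ that is, $D(p\|q)\le h(Y_s)-h(X).$ By (F1) and de Bruijn's identity,
\[
sJ_1(q)\le\int_0^sJ_1(p_t)\,dt=2\big(h(Y_s)-h(X)\big).
\]
Hence $\Omega_1(X;\delta)\le3\big(h(X+\delta N)-h(X)\big).$
\end{proof}

\begin{corollary}\label{carl}
If a continuous random vector $X$ has all moments finite and $\sum_k\|X\|_{2k}^{-1}=\infty,$ then $h_n(X)\to h(X),$ even if $h(X)=-\infty.$
\end{corollary}
\begin{proof}
Undoing the normalization in~\eqref{KY} gives $K_n(Y_s)\ge c\min\{K_n(X),(K_n(X)\|X\|_2/s)^{1/2}\}\to\infty.$ Lemmas~\ref{band}--\ref{smooth}, with order $2$ and $B=c_0K_n(Y_s),$ give
\[
\calE_n(s)\le C(Bs)^{-2}+CB^2e^{-cB\sqrt s}\to0 .
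\]
Now apply monotone convergence in~\eqref{hn}.
\end{proof}

These results pass to mutual information. Let $W=(U,V)$ have finite entropy, and let $I_n(U;V):=h_n(U)+h_n(V)-h_n(W)$ be the approximant of~\cite{AC}. Then Theorem~\ref{main} gives
\[
|I_n(U;V)-I(U;V)|\le C\sum_{Z\in\{U,V,W\}}\Omega_r\big(Z;1/K_n(Z)\big),
\]
and $I_n(U;V)\to I(U;V)$ whenever $W$ satisfies Carleman's condition.

\section{No Function of the Moments Converges Faster}\label{slower}

Fix a sequence $1=L_1\le L_2\le\cdots$ and numbers $0<a\le r$ and $A\ge1.$ Let $\mathcal C$ be the class of continuous random vectors in $\BR^m$ with finite entropy such that
\[
\|X\|_{2k}\le AL_k\quad\text{for all }k\ge1,\qquad \Omega_r(X;\delta)\le A\delta^{2a}\quad\text{for all }0<\delta\le1 .
\]

\begin{theorem}\label{minimax}
Suppose that $A\ge A_0(m,r).$ For $n\ge1,$ put $K:=\sum_{k=1}^n1/L_k.$ Then
\[
cK^{-2a}\le\inf_F\sup_{X\in\mathcal C}|F(X)-h(X)|\le\sup_{X\in\mathcal C}\big(h_n(X)-h(X)\big)\le CK^{-2a},
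\]
where $F$ ranges over all functions of the moments of degree at most $2n.$ The constants depend only on $m,r$ and $A.$
\end{theorem}

\begin{proof}
For $X\in\mathcal C$ we have $K_n(X)\ge K/A,$ and $\Omega_r(X;A/K)\le A^{2r}\Omega_r(X;1/K).$ So the upper bound follows from Theorem~\ref{main}.

For the lower bound, we construct laws in $\mathcal C$ that share their moments up to degree $2n$ but whose entropies differ by at least $cK^{-2a}.$ Let $\beta$ be the density proportional to $(1-x^2)_+^{2r},$ which has $J_r(\beta)<\infty.$ It suffices to treat $m=1,$ since we may append independent coordinates with density $\beta.$

\emph{Step 1: regularizing $L.$} The sequence $L_k':=\min_{j\le k}(k/j)^2L_j$ is nondecreasing, and $1=L_1'\le L'_k\le L_k.$ Since $j^2/L_j\le2\sum_{i\le j}i/L_i,$
\[
\sum_{k\le n}\frac1{L_k'}\le\sum_{k\le n}\frac2{k^2}\sum_{i\le k}\frac i{L_i}\le4K .
\]
Replacing $L$ by $L',$ we may therefore assume that $L_n\le(n/k)^2L_k$ for $k\le n.$

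\emph{Step 2: a band-limited density.} Set $L_0:=1,$ $V:=\sum_{j=0}^nL_j^{-2},$ and
\[
\Pi(x):=\prod_{j=0}^n\Big(\frac{\sin(x/L_j)}{x/L_j}\Big)^2 .
\]
We have $\Pi(x)^2\ge1-\frac23Vx^2,$ so $\int\Pi^2\ge cV^{-1/2}.$ For $|x|\ge1$ we have $\Pi(x)\le e^{-cV}.$ Hence, for $|x|\ge1$ and $k\le n,$
\[
\frac{\Pi(x)^2}{\int\Pi^2}\le C\,\Pi(x)\le CL_k^{2k}|x|^{-2k-2}.
\]
Let $Z$ have density $q:=\beta*\Pi^2/\int\Pi^2.$ Then $\|Z\|_{2k}\le C_1L_k$ for $k\le n,$ with a constant $C_1\ge1.$ Also $J_r(q)\le J_r(\beta),$ and $q$ has bandwidth $4(K+1)\le8K.$ With $\omega:=9K,$ it follows that
\begin{equation}\label{orth}
\int P(x)\cos(\omega x)q(x)\,dx=0\quad(P\in\calP_{2n}),\qquad\int\cos^2(\omega x)q(x)\,dx=\tfrac12 .
\end{equation}

\emph{Step 3: truncation.} This step controls the moments beyond degree $2n.$ Put $T:=8C_1L_n$ and $\chi(x):=\chi_0(x/T)^{2r},$ where $\chi_0$ is a fixed smooth function with $1_{[-1,1]}\le\chi_0\le1_{[-2,2]}.$ Then $\Theta_r(\chi)\chi\le C.$

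Equip $\calP_{2n}$ with the supremum norm on $[-T,T].$ Chebyshev's inequality $|P(x)|\le(2|x|/T)^{2n}\|P\|$ for $|x|\ge T$ shows that the functional
\[
\ell(P):=\int P(x)(1-\chi(x))\cos(\omega x)q(x)\,dx
\]
has norm at most $16^{-n}.$ Let $\tilde\beta$ be $\beta$ rescaled to $[-d,d],$ where $d:=1/(10n^2).$ By Markov's inequality $\|P'\|\le4n^2\|P\|$ and Taylor's formula,
\[
\|P*\tilde\beta-P\|\le(e^{0.4}-1)\|P\|\le\tfrac12\|P\| .
\]
Thus $P\mapsto P*\tilde\beta$ has an inverse of norm at most $2.$ By the Hahn--Banach theorem, there is a signed measure $\nu$ on $[-T,T],$ of total variation at most $2\cdot16^{-n},$ such that $\int P\,(\nu*\tilde\beta)=\ell(P)$ on $\calP_{2n}.$ Define
\[
f:=\chi q+|\nu|*\tilde\beta,\qquad g:=\chi q\cos(\omega\,\cdot)+\nu*\tilde\beta .
\]
Then $|g|\le f$ and $\frac12\le\int f\le2.$ By~\eqref{orth}, $g$ annihilates $\calP_{2n},$ and $\int|g|\ge\frac12-\frac1{64}-\frac18>\frac14.$

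\emph{Step 4: three densities.} Let $\varepsilon:=\frac12\omega^{-a},$ and set
\[
p^\theta:=\frac{f+\theta\varepsilon g}{\int f},\qquad\theta\in\{-1,0,1\}.
\]
These bounded densities are supported in $[-2T,2T]$ and have the same moments up to degree $2n.$ For $k\le n,$ the norm $\|X\|_{2k}$ under each of them is at most $C(L_k+4^{-n/k}L_n)\le CL_k,$ by Step 1. For $k>n$ it is at most $2T\le CL_k.$

By (F1), together with $J_r(\tilde\beta)\le Cn^{4r}$ and the bound on $\nu,$
\[
J_r(p^0)\le C,\qquad J_r(p^{\pm1})\le C(1+\varepsilon^2\omega^{2r})\le C\omega^{2r-2a}.
\]
Moreover, $D(p^{\pm1}\|p^0)\le\varepsilon^2.$ In the definition of $\Omega_r,$ compare $p^\theta$ with itself when $\delta\le1/\omega,$ and with $p^0$ when $1/\omega\le\delta\le1.$ This gives $\Omega_r\le C\delta^{2a},$ so all three laws belong to $\mathcal C$ when $A\ge A_0.$

Finally, $p^0=\frac12(p^1+p^{-1}),$ so Pinsker's inequality gives
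\[
h(p^0)-\frac{h(p^1)+h(p^{-1})}2=\frac{D(p^1\|p^0)+D(p^{-1}\|p^0)}2\ge\frac{\varepsilon^2}2\Big(\frac{\int|g|}{\int f}\Big)^2\ge cK^{-2a}.
\]
Any $F$ takes the same value on the three laws, and the lower bound follows.
\end{proof}

\section{The Exact Range of Validity of the Formula}\label{siff}

In this section and the next, $m=1.$ A random variable is \emph{determinate} if no other law has the same moments. We use three classical facts~\cite{Akh}.
\begin{itemize}
\item For a determinate law, polynomials are dense in $L^2.$
\item For an indeterminate law with orthonormal polynomials $P_k,$ the series $\sum_k|P_k(z)|^2$ converges locally uniformly on $\mathbb C.$
\item (Krein) A density $f$ with all moments finite and $\int\log f(y)\,(1+y^2)^{-1}dy>-\infty$ is indeterminate.
\end{itemize}

\begin{theorem}\label{iff}
Let $X$ have finite moments of all orders. For each $s>0,$ we have $\pp_n(X,1/s)\to\mm(X,1/s)$ if and only if $Y_s$ is determinate. If $X$ is continuous and $h(X)>-\infty,$ then $h_n(X)\to h(X)$ if and only if $Y_s$ is determinate for every $s>0.$
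\end{theorem}
\begin{proof}
Let $\calE_\infty(s):=\lim_n\calE_n(s).$ If $Y_s$ is determinate, then $\calE_\infty(s)=0$ by density of the polynomials.

Suppose that $Y_s$ is indeterminate and $\calE_\infty(s)=0.$ Then $\rho_s=\sum_ka_kP_k$ in $L^2(p_s),$ with $\sum_k a_k^2<\infty.$ By the Cauchy--Schwarz inequality, this series converges locally uniformly to an entire function $g.$ The density $p_s$ is entire, with $|p_s(x+iy)|\le(2\pi s)^{-1/2}e^{y^2/(2s)}.$ The identity $p_s'=gp_s$ holds on $\BR$ and hence on $\mathbb C,$ so $p_s$ has no zeros. By Hadamard's theorem, $p_s$ is the exponential of a quadratic polynomial. Then $Y_s$ is Gaussian, hence determinate, which is a contradiction. This proves the first claim.

By~\eqref{gap} and dominated convergence, $\lim_nh_n(X)-h(X)=\frac12\int_0^\infty\calE_\infty.$ If $Y_{s_0}$ is indeterminate, then so is $Y_s$ for all $s>s_0,$ because Gaussian convolution is injective and preserves equality of moments. In that case $\calE_\infty>0$ on a half-line. The second claim follows.
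\end{proof}

\begin{prop}\label{counter}
There is a determinate $X$ with a bounded density such that $\lim_nh_n(X)>h(X).$
\end{prop}
\begin{proof}
We have $\sum_{j\ge1}\log(1+x^2/j^3)\le\int_0^\infty\log(1+x^2/t^3)\,dt=C|x|^{2/3}.$ So there is an $A>0$ such that $\prod_{j\ge1}(1+x^2/j^3)\le e^{Ak}$ whenever $|x|\le2k^{3/2}.$ Put
\[
\varepsilon_k:=\tfrac16e^{-Ak},\qquad I_k:=[k^{3/2},k^{3/2}+\varepsilon_k].
\]
Let $X$ be uniform on $I_k$ with probability proportional to $e^{-k^{5/4}},$ for $k\ge1.$ Then $X$ has all moments finite and a bounded density, so its entropy is finite.

Let $Q_n(x):=\prod_{j\le n}(1-x^2/j^3).$ On $I_k$ we have $|Q_n|\le e^{Ak}.$ If $k\le n,$ the factor with $j=k$ improves this to $|Q_n|\le3\varepsilon_ke^{Ak}=\frac12.$ Therefore
\[
\BE[Q_n(X)^{2l}]\le4^{-l}+C\sum_{k>n}e^{2lAk-k^{5/4}},
\]
which is arbitrarily small if we take $l$ large and then $n$ large. But $Q_n(0)^l=1,$ whereas an indeterminate law satisfies $Q(0)^2\le\BE[Q(X)^2]\sum_kP_k(0)^2$ for every polynomial $Q,$ with a finite sum. Hence $X$ is determinate.

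On the other hand, for each $y\ge0$ there is a $k\le1+y^{2/3}$ such that $I_k$ lies within distance $C\sqrt k$ of $y.$ Thus $-\log p_s(y)\le C_s(1+y^{5/6})$ for $y\ge0.$ To obtain the same bound for $y<0,$ replace $X$ by $\pm X$ with an independent uniform sign. The preceding paragraph is unaffected, because $Q_n$ is even. By Krein's criterion, every $Y_s$ is now indeterminate, and Theorem~\ref{iff} applies.
\end{proof}

\section{A Sharp Bernstein Theorem for Conditional Expectation}\label{sbern}

Let $Y=X+N$ and $\varphi=\varphi_1,$ and recall that $e_n(X)^2=\pp_n(X,1)-\mm(X,1)=\calE_n(1).$ Define the entire function
\[
M(z):=\BE[e^{zX-X^2/2}].
\]
Then $p_1=\varphi M$ and $f(y):=\BE[X\mid Y=y]=M'(y)/M(y).$

\begin{theorem}\label{bern}
\begin{itemize}
\item[(i)] Every $X$ satisfies $e_n(X)\le C\exp\big(-cK_n(Y)^{2/3}\big),$ with absolute constants. In particular, $e_n(X)\le C\exp(-c_Xn^{1/3})$ if $X$ is sub-Gaussian.
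\item[(ii)] There is a sub-Gaussian $X$ with $e_n(X)\ge\exp(-Cn^{1/3})$ for all large $n.$
\item[(iii)] If $X$ is bounded and nonconstant, then $\tau:=\inf\{|\Im z|:M(z)=0\}$ lies in $(0,\infty),$ and
\[
\lim_{n\to\infty}n^{-1/2}\log e_n(X)=-\tau .
\]
\end{itemize}
\end{theorem}

\begin{example}
If $X$ is uniform on $\{\pm1\},$ then the input $\sqrt tX$ has $M(z)\propto\cosh(\sqrt tz).$ Hence, for each fixed $t>0,$
\[
\pp_n(X,t)-\mm(X,t)=\exp\big(-(\pi+o(1))\sqrt{n/t}\big).
\]
\end{example}

Both lower bounds use the following estimate. For $Q\in\calP_d,$ $b>0$ and $|y|\le b,$
\begin{equation}\label{mehler}
|Q(x+iy)|\le(1+\sqrt d/b)^{1/4}\,e^{x^2/4+b\sqrt d}\,\|Q\|_\varphi .
\end{equation}
Indeed, Mehler's formula for the orthonormal Hermite polynomials $\mathsf h_k$ reads
\[
\sum_kt^k|\mathsf h_k(x+iy)|^2=(1-t^2)^{-1/2}\exp\Big(\frac{tx^2}{1+t}+\frac{ty^2}{1-t}\Big).
\]
Take $t=(1+b/\sqrt d)^{-1},$ use $t^{-d}\le e^{b\sqrt d},$ and apply the Cauchy--Schwarz inequality.

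\begin{proof}[Proof of Theorem~\ref{bern}(i)]
Since $e_n(X)\le1,$ we may assume that $K:=K_n(Y)\ge1.$ Put $L:=K^{2/3},$ $\varepsilon:=e^{-L},$ $\kappa(x):=1/(1+x^2)$ and $k:=\varphi+\varepsilon\kappa.$ Define
\[
g(z):=\frac{\BE[\varphi'(z-X)]}{\BE[k(z-X)]}.
\]
On $\BR$ we have $\rho_1-g=\rho_1u,$ where $0\le u\le1$ and $\int up_1\le\varepsilon\int\kappa=\pi\varepsilon.$ Since $\|\rho_1(Y)\|_4^4\le\BE[N^4]=3,$ H\"older's inequality gives $\|\rho_1-g\|_{p_1}\le(3\pi\varepsilon)^{1/4}.$

Fix a large constant $A,$ and let $z=x+iv$ with $|v|\le b:=c/\sqrt L,$ where $c$ is small in terms of $A.$ Then $\Re\kappa(z)\ge\kappa(x)/2.$ If $|x|\le A\sqrt L,$ then $\Re\varphi(z)\ge\varphi(x)/2$ and $|\varphi'(z)|\le C\sqrt L\varphi(x).$ If $|x|>A\sqrt L,$ then $|\varphi(z)|+|\varphi'(z)|\le\varepsilon\kappa(x)/4.$ In both cases,
\[
\Re k(z)\ge k(x)/5,\qquad|\varphi'(z)|\le C\sqrt L\,k(x).
\]
Hence $g$ is holomorphic and bounded by $C\sqrt L$ in the strip $|\Im z|<b.$

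By the Bernstein--Akhiezer theorem~\cite{Akh2}, a function that is real on $\BR$ and bounded by $1$ in this strip is within $Ce^{-bB},$ uniformly on $\BR,$ of a function of bandwidth $B.$ Take $B=c_0K$ and apply Lemma~\ref{band}, noting that $\|Y\|_2\ge1.$ We obtain
\[
e_n(X)\le Ce^{-L/4}+C\sqrt L\big(e^{-cK/\sqrt L}+e^{-cK}\big)\le Ce^{-cK^{2/3}}.
\]
If $X$ is sub-Gaussian, then $K\ge c_X\sqrt n.$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{bern}(ii)]
Let $X$ take the value $2^j$ with probability $\alpha e^{-4^j/2},$ for $j\ge0.$ Let $D$ be the power of two with $n^{1/6}\le D<2n^{1/6},$ and put $z(\zeta):=3D+\zeta/D.$ Then
\[
U_D(\zeta):=\frac{M(z(\zeta))}{\alpha e^{2D^2}}=\sum_\lambda e^{-(\lambda-1)(\lambda-2)D^2+\lambda\zeta},
\]
where $\lambda$ runs over the powers of two with $\lambda\ge1/D.$ As $D\to\infty,$ we have $U_D\to e^\zeta+e^{2\zeta}$ locally uniformly. By Hurwitz's theorem, $U_D$ has a zero $\zeta_D\to i\pi,$ and $U_D'(\zeta_D)\to1.$

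Let $P\in\calP_n$ be the best approximation of $f,$ and consider the entire function
\[
F(\zeta):=U_D'(\zeta)-D^{-1}U_D(\zeta)P(z(\zeta))=D^{-1}U_D(\zeta)\,(f-P)(z(\zeta)).
\]
For large $n$ we have $|F(\zeta_D)|\ge\frac12.$ Since $p_1(y)\ge c\varphi(y-1),$ we have $\|F\|_{L^2[-1,1]}\le e^{CD^2}e_n(X)$ and $\|P(1+\cdot)\|_\varphi\le C.$ The latter bound and~\eqref{mehler} with $b=5/D$ give $|F|\le e^{Cn^{1/3}}$ on $\{|\zeta|\le5\}.$

Apply the two-constants theorem to $\Phi(\zeta):=\int_0^\zeta F$ on the slit disc $\{|\zeta|<5\}\setminus[-1,1].$ For an absolute $\theta>0,$ it gives
\[
\sup_{|\zeta|\le4}|\Phi|\le\big(e^{CD^2}e_n(X)\big)^\theta e^{Cn^{1/3}}.
\]
By Cauchy's estimate at $\zeta_D,$ the left side is at least $c.$ The claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{bern}(iii)]
Here constants may depend on $X$ and on the auxiliary parameters, but not on $n.$ Let $|X|\le A,$ so that $ce^{-A|y|}\le M(y)\le e^{A|y|}$ on $\BR.$ The function $M$ is of exponential type. If it had no zeros, then $\log M$ would be affine and $X$ would be constant. Hence $\tau<\infty.$

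The ratio $M(x+iy)/M(x)$ is the characteristic function, at $y,$ of a tilted law of $X.$ As $x\to\pm\infty,$ this law concentrates at an endpoint of the support, so the modulus of the ratio tends to $1$ uniformly for bounded $y.$ Also, $|M'(x+iy)|\le AM(x)$ and $M>0$ on $\BR.$ It follows that $\tau>0,$ and that $f$ is bounded on every strip $|\Im z|\le b$ with $b<\tau.$

\emph{Upper bound.} Fix $b<\tau$ and $v>1,$ so that $p_1\le C\varphi_v.$ Write $f(\sqrt v\,\cdot)=\sum_ka_k\mathsf h_k$ and $b':=b/\sqrt v.$ Parseval's identity for the $j$-th derivative and Cauchy's estimate give
\[
\sum_{k\ge j}a_k^2\,\frac{k!}{(k-j)!}\le C\Big(\frac{j!}{b'^j}\Big)^2 .
\]
Take $j=\lfloor b'\sqrt n\rfloor.$ For large $n,$ Stirling's formula yields
\[
e_n(X)^2\le C\sum_{k>n}a_k^2\le\frac{C\,j!^2}{b'^{2j}(n-j)^j}\le C\sqrt n\,e^{-2b'\sqrt n}.
\]
Now let $b\to\tau$ and $v\to1.$

\emph{Lower bound.} Fix $v<1$ and $\varepsilon>0,$ and let $z_0$ be a zero of $M$ with $|\Im z_0|\le\tau+\varepsilon.$ Let $P\in\calP_n$ be the best approximation of $f,$ and put $F:=M'-PM=M(f-P).$ Since $M\varphi_v\le C\varphi$ and $\varphi_v\le Cp_1,$
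\[
\|F\|_{\varphi_v}\le Ce_n(X),\qquad\|P\|_{\varphi_v}\le C .
\]
If $z_0$ has multiplicity $\mu,$ then $F^{(\mu-1)}(z_0)=M^{(\mu)}(z_0)\ne0,$ whatever $P$ is. By Cauchy's estimate, $\max_{|z-z_0|=\varepsilon}|F(z)|\ge c.$

Let $\tilde M$ be the Taylor polynomial of $M$ of degree $k:=\lceil\varepsilon n\rceil,$ and let $Q:=\tilde M'-P\tilde M\in\calP_{n+k}.$ The remainder $M-\tilde M$ and its derivative are bounded by $C(A|z|)^k(1+|z|)e^{A|z|}/k!.$ They are therefore at most $C^kk^{-k/2},$ both in $L^4(\varphi_v)$ and on the circle $|z-z_0|=\varepsilon.$ Gaussian hypercontractivity gives $\|P\|_{L^4(\varphi_v)}\le C3^{n/2},$ and~\eqref{mehler} gives $|P|\le e^{C\sqrt n}$ on the circle. Hence $F-Q=O(e^{-n})$ both in $L^2(\varphi_v)$ and on the circle.

Applying~\eqref{mehler} to $Q(\sqrt v\,\cdot),$ we obtain for large $n$
\[
c\le Cn^{1/8}\exp\Big((\tau+2\varepsilon)\sqrt{(n+k)/v}\Big)\big(e_n(X)+e^{-n}\big).
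\]
Thus $\liminf_n n^{-1/2}\log e_n(X)\ge-(\tau+2\varepsilon)\sqrt{(1+\varepsilon)/v}.$ Let $\varepsilon\to0$ and $v\to1.$
\end{proof}

\appendix

\section{Proofs of Section~\ref{sscore}}\label{app}

\subsection{Proof of Lemma~\ref{band}}

We may assume that $G$ is scalar. Write $K=K_n(Y)$ and $\Lambda=K\|Y\|_2\ge1.$ By duality, it suffices to bound $|\BE[UG(Y)]|$ for a function $U$ of $Y$ that is orthogonal to $\calP_n$ and has $\|U\|_2=1.$

Let $\mu_0:=1,$ $\mu_k:=\|Y\|_{2k}^k$ and $b_k:=\mu_{k-1}/\mu_k.$ By the Cauchy--Schwarz inequality, the $b_k$ are nonincreasing. Since $(b_1\cdots b_k)^{1/k}=1/\|Y\|_{2k},$ Carleman's inequality gives $S:=\sum_{k\le n}b_k\ge K/e.$

For a unit vector $\theta,$ let $F(t):=\BE[Ue^{it\theta\cdot Y}].$ Then $F^{(k)}(0)=0$ and $|F^{(k)}|\le\mu_k$ for $0\le k\le n.$ With $t_j:=\frac14\sum_{i=j+1}^nb_i,$ we claim that
\begin{equation}\label{bang}
|F^{(k)}(t)|\le2^{k-j}\mu_k\qquad(0\le j,k\le n,\ 0\le t\le t_j).
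\end{equation}
This holds for $j=n,$ as $t_n=0.$ Assume it for some $j\ge1,$ and consider the claim for $j-1$ on $[t_j,t_{j-1}].$ It is trivial for $k\ge j-1.$ For $k\le j-2,$ downward induction on $k$ gives
\[
|F^{(k)}(t)|\le2^{k-j}\mu_k+\frac{b_j}4\,2^{k-j+2}\mu_{k+1}\le2^{k-j+1}\mu_k,
\]
because $b_j\le b_{k+1}.$ This proves~\eqref{bang}. Take $k=0$ and $j=\lfloor S/(2b_1)\rfloor.$ Then $t_j\ge S/8\ge2c_0K,$ so
\[
|\BE[Ue^{i\xi\cdot Y}]|\le2\cdot2^{-\Lambda/(2e)}\qquad\text{for }|\xi|\le2c_0K .
\]

Fix a Schwartz function $\psi$ of bandwidth $1$ with $\psi(0)=1.$ Let $T:=e^{\alpha\Lambda}\|Y\|_2/c_0,$ where $\alpha>0.$ The function $G\,\psi(\cdot/T)$ has bandwidth $2c_0K.$ By the Cauchy--Schwarz inequality and Plancherel's theorem, its Fourier transform has $L^1$ norm at most $C(KT)^{m/2}\|G\|_\infty.$ Since $|1-\psi(y/T)|\le C|y|/T,$
\[
|\BE[UG(Y)]|\le C\|G\|_\infty\Big(e^{-\alpha\Lambda}+(\Lambda e^{\alpha\Lambda})^{m/2}\,2^{-\Lambda/(2e)}\Big).
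\]
Choosing $\alpha$ small in terms of $m$ completes the proof. \qed

\subsection{Proof of Lemma~\ref{jackson}}

By scaling, assume $B=1.$ For $r=1,$ take $G=0.$ Let $r\ge2,$ and write $l=r-1,$ $J=J_r(q),$ $\rho=\nabla\log q$ and $g=\rho1_{\{|\rho|\le1\}}.$ Then $\|\rho-g\|_q^2\le J.$ Let $\Delta_vg(x):=g(x+v)-g(x).$ We claim that, for $|v|\le1,$
\begin{equation}\label{diff}
|\Delta_v^lg(x)|^2q(x)\le C(\Theta_r(q)q)(x)+C\int_0^l(\Theta_r(q)q)(x+tv)\,dt .
\end{equation}
Note that $|\Delta_v^lg|\le2^l.$ Also, $q(x)\le e^lq(x+tv)$ for $t\le l,$ as long as $|\rho|\le1$ on the segment from $x$ to $x+tv.$ There are three cases.
\begin{itemize}
\item If $|\rho|\le1$ on the segment from $x$ to $x+lv,$ then $|\Delta_v^lg(x)|\le\int_0^l|\nabla^l\rho(x+tv)|\,dt.$ By (F1), $|\nabla^l\rho|^2\le C\Theta_r(q).$
\item If $|\rho(x)|>\frac12,$ then $\Theta_r(q)(x)\ge4^{-r}.$
\item Otherwise $|\rho(x)|\le\frac12,$ and $|\rho(x+tv)|$ first reaches $1$ at some $t^*\le l.$ Then $\frac12\le\int_0^{t^*}|\nabla\rho(x+tv)|\,dt.$ By (F1), $|\nabla\rho|^r\le C\Theta_r(q).$
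\end{itemize}
In each case~\eqref{diff} follows, using Jensen's inequality in the first and third. Integrating it gives $\|\Delta_v^lg\|_q^2\le CJ$ for $|v|\le1.$

By (F2) with a point mass, every bounded $F$ satisfies
\[
\|F(\cdot+z)\|_q^2\le C\big(\|F\|_q^2+\|F\|_\infty^2|z|^{2r}J\big).
\]
For general $v,$ let $k:=\lfloor|v|\rfloor+1.$ Then $\Delta_v^lg$ is a sum of $k^l$ translates of $\Delta_{v/k}^lg,$ by vectors of length at most $lk.$ Hence $\|\Delta_v^lg\|_q\le C(1+|v|)^{l+r}\sqrt J$ for all $v.$

Let $\psi$ be a real Schwartz function of bandwidth $1$ with $\int\psi=1,$ and set
\[
G:=g-(-1)^l\int\Delta_v^lg\;\psi(v)\,dv=\sum_{j=1}^l(-1)^{j+1}\binom lj\int g(\cdot+jv)\psi(v)\,dv .
\]
The second expression shows that $G$ has bandwidth $1$ and $\|G\|_\infty\le C.$ The first shows that $\|g-G\|_q\le C\sqrt J.$ \qed

\subsection{Proof of Lemma~\ref{smooth}}

By scaling, assume $s=1.$ Fix $1\le j\le R,$ and let $\theta:=2R/j\ge2.$ Since $|\nabla^j\varphi_1/\varphi_1|^\theta\varphi_1\le C\varphi_2,$ Jensen's inequality gives
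\begin{equation}\label{point}
|\nabla^jp_1/p_1|^\theta p_1\le Cp_2 .
\end{equation}
Integration proves the first claim. For the second, assume $J_r(q)<\infty,$ and define
\[
a:=(\sqrt p-\sqrt q)^2*\varphi_2,\qquad b:=\big|q_2^{1/(2r)}-q_1^{1/(2r)}\big|^{2r}.
\]
Then $\int a=H^2(p,q),$ and $\int b\le CJ_r(q)$ by (F1) and (F2). Minkowski's inequality gives $|\sqrt{p_t}-\sqrt{q_t}|\le C\sqrt a$ for $t=1,2.$ Hence
\[
p_2\le C(q_2+a)\le C(q_1+a+b)\le C(p_1+a+b).
\]
Write $p-q=(\sqrt p-\sqrt q)(\sqrt p+\sqrt q)$ and use $|\nabla^j\varphi_1|^2/\varphi_1\le C\varphi_2.$ The Cauchy--Schwarz inequality then gives
\begin{equation}\label{cs}
|\nabla^jp_1-\nabla^jq_1|\le C\sqrt a\,(\sqrt{p_1}+\sqrt{q_1}).
\end{equation}

Let $E:=\{a+b\le cp_1\}$ with $c$ small. Outside $E,$ the right side of~\eqref{point} is at most $C(a+b),$ whose integral is of the required size. On $E,$ the densities $p_1$ and $q_1$ are comparable, and $|\nabla^jp_1/p_1|\le C$ by~\eqref{point}. So on $E$ we may lower the exponent to $\theta':=\max(2,2r/j)\le\theta.$ With~\eqref{cs}, this gives
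\[
|\nabla^jp_1/p_1|^\theta p_1\le C|\nabla^jp_1/p_1|^{\theta'}p_1\le C|\nabla^jq_1/q_1|^{\theta'}q_1+Ca\qquad\text{on }E .
\]
It remains to integrate the term involving $q_1.$ If $j\le r,$ its integral is at most $CJ_r(q_1)\le CJ_r(q).$ If $j>r,$ then $\theta'=2.$ Placing $r$ derivatives on $q$ and the others on $\varphi_1,$ we get from the Cauchy--Schwarz inequality
\[
\frac{|\nabla^jq_1|^2}{q_1}\le\frac{|\nabla^rq|^2}{q}*\frac{|\nabla^{j-r}\varphi_1|^2}{\varphi_1},
\]
and the right side has integral at most $CJ_r(q).$ \qed

\subsection{Proof of Lemma~\ref{lip}}

Write $J=J_r(q)$ and $u=q^{1/(2r)}.$ Let $\Gamma$ be a large constant multiple of the Hardy--Littlewood maximal function of $|\nabla u|.$ Then $\int\Gamma^{2r}\le CJ,$ and the standard pointwise Sobolev inequalities (see~\cite{Haj}) give
\[
|u(x)-u(y)|\le|x-y|\,(\Gamma(x)+\Gamma(y)),\qquad|u(y)-\bar u(y)|\le\Gamma(y),
\]
where $\bar u(y)$ is the average of $u$ over the unit ball centered at $y.$ Let $E:=\{\Gamma\le u/4\},$ and let $\kappa$ be the density proportional to $e^{-|x|}.$ For a large constant $A,$ define
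\[
W(x):=\max\Big\{\tfrac12(q*\kappa)(x),\ \sup_{y\in E}q(y)e^{-A|x-y|}\Big\}.
\]

\emph{The mass of $W.$} Let $y\in E$ and $d=|x-y|.$ Since $u(y)\le\frac43\bar u(y),$ we have
\[
q(y)\le C(q*\kappa)(y)\le Ce^d(q*\kappa)(x).
\]
Hence $W$ is finite, and points $y$ with $d>1$ contribute at most $\frac12(q*\kappa)(x)$ to the supremum. If $d\le1,$ then $(1-d/4)u(y)\le u(x)+d\,\Gamma(x),$ so $u(y)\le e^{2d}\max(u(x),\Gamma(x)).$ Therefore
\[
W\le q+\Gamma^{2r}+\big(\tfrac12q*\kappa-q\big)_+ .
\]
The last term is at most $C|(q*\kappa)^{1/(2r)}-u|^{2r},$ so (F2) gives $\int W\le1+CJ.$ By construction, $\log W$ is $A$-Lipschitz and $W\ge q$ on $E.$

\emph{The exceptional set.} Let $\lambda:=2r/m.$ For a unit cube $Q,$ put $q_Q:=\int_Qq$ and $v:=\big(u-q_Q^{1/(2r)}\big)_+.$ On $Q$ we have $W\ge cq_Q,$ and $v\le|u-\int_Qu|$ by Jensen's inequality. The Gagliardo--Nirenberg and Poincar\'e inequalities give
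\[
\int_Qv^{2r(1+\lambda)}\le C\|v\|_{W^{1,2r}(Q)}^{2r}\Big(\int_Qv^{2r}\Big)^\lambda\le Cq_Q^\lambda\int_Q|\nabla u|^{2r}.
\]
Moreover, $q^{1+\lambda}\le C\big(q\,q_Q^\lambda+v^{2r(1+\lambda)}\big),$ and $q\le(4\Gamma)^{2r}$ outside $E.$ Summing over a tiling by unit cubes,
\[
\int_{E^c}q\,(q/W)^\lambda\le C\int\big(\Gamma^{2r}+|\nabla u|^{2r}\big)\le CJ .
\]

\emph{Conclusion.} Let $w:=W/\int W$ and $F:=\max(\log(q/W),0).$ We have shown that $\int qe^{\lambda F}\le1+CJ.$ By the Donsker--Varadhan inequality, $\lambda\int fF\le D(f\|q)+CJ.$ Thus
\[
D(f\|w)\le D(f\|q)+\int fF+\log\int W\le C\big(D(f\|q)+J\big). \qquad\qed
\]

\end{document}
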